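\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\soc}{Soc}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}

\title{Missing faces of simplicial polytopes and spheres:\\ asymptotics and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalai asked which pairs $(f,m)$ record the numbers of faces and of missing faces of a simplicial $d$-polytope or a simplicial $(d-1)$-sphere. We answer this question asymptotically for every fixed $d\geq4$. We define a compact set $\Omega_d$ in terms of arbitrary complexes of dimension less than $\lfloor d/2\rfloor$ and prove that, after normalization, the pair of every sphere with $n$ vertices lies within $O(1/n)$ of $\Omega_d$, while for large $n$ every integer point at depth at least $n^{-1/d^3}$ in $\Omega_d$ comes from a polytope. For $d=4,5$ we compute $\Omega_d$; for $d\geq 6$, computing it includes Tur\'an's hypergraph problem. We also prove that every sphere is a link in a sphere that is determined up to isomorphism by its pair $(f,m)$. Consequently, in high dimensions the exact answers to Kalai's question for polytopes, PL spheres, and simplicial spheres are all different, and no algorithm recognizes the pairs that come from PL spheres.
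\end{abstract}

\section{Introduction}
The minimal non-faces of a simplicial complex are called its missing faces. If $\Delta$ has dimension $d-1$, we write $f_i(\Delta)$ and $m_i(\Delta)$ for the numbers of its faces and of its missing faces with $i+1$ elements, and we collect these numbers in the $f$-vector $(f_{-1},\dots,f_{d-1})$ and the $m$-vector $(m_1,\dots,m_d)$. The $g$-theorem describes the $f$-vectors of simplicial polytopes \cite{BL,St80} and of simplicial spheres \cite{Ad,KX,PP} by one and the same short list of conditions. Kalai (see \cite[Problem 1]{Ka94} and \cite[Problem 19.5.42]{Ka17}) asked for a refinement that includes the $m$-vector.

\begin{problem}\label{prob:Kalai}
Which pairs $(f,m)$ are the $f$- and $m$-vectors of a simplicial $d$-polytope? Of a simplicial $(d-1)$-sphere?
\end{problem}

Nagel \cite{Na}, building on \cite{MN}, found the largest possible $m$-numbers for each $f$-vector, and Murai, Novik, and Zheng \cite{MNZ} related some cases of equality to stackedness. The study of lower bounds was begun by Novik and Zheng \cite{NZ}. They solved Problem \ref{prob:Kalai} for $d=3$, nearly solved it for neighborly $4$-spheres, and bounded $m_{\lfloor d/2\rfloor}$ from below for nearly neighborly spheres by extending Goodman's inequality on triangles in graphs. (For spheres whose high $m$-numbers vanish, see also \cite{NZ26}.) They also pointed out an obstacle: the skeleta of spheres are special, so a bound that is sharp for graphs has no evident reason to be sharp for spheres.

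This paper treats Problem \ref{prob:Kalai} without any neighborliness assumption. We show that when $d$ is fixed and the number of vertices grows, the obstacle disappears. When $d$ is allowed to grow, the opposite happens: the pair $(f,m)$ can encode an entire sphere. In more detail, with $k=\lfloor d/2\rfloor\geq2$, we prove the following.

\begin{itemize}
\item After normalization, the pairs $(f,m)$ of simplicial $d$-polytopes and those of simplicial $(d-1)$-spheres converge to the same compact set $\Omega_d$. This set records the densities of faces, missing faces, and facets of \emph{arbitrary} complexes of dimension less than $k$. Outside a thin layer around the boundary of $\Omega_d$, an integer vector is attained if and only if its normalization is in $\Omega_d$; see Theorem \ref{thm:limit}. In particular, almost every pair attained by a sphere is attained by a polytope (Corollary \ref{cor:count}).

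\item For $d=4,5$ we give $\Omega_d$ by explicit inequalities. This yields the asymptotically sharp lower bound on $m_2$; see Theorem \ref{thm:45}. For every $d$, the upper bound problem for $d$-polytopes with $m_k=0$ is asymptotically equivalent to Tur\'an's problem for the complete $k$-graph on $k+1$ vertices; see Theorem \ref{thm:Turan}.

\item Every homology sphere is a link in a homology sphere that is determined by its $f$- and $m$-vectors; see Theorem \ref{thm:rigid}.

\item In contrast with the $g$-theorem, for all large $d$ Problem \ref{prob:Kalai} has three different answers for polytopes, PL spheres, and simplicial spheres. For polytopes it contains the problem of deciding whether a given sphere is polytopal, and for PL spheres it is algorithmically unsolvable; see Corollary \ref{cor:undecidable}.
\end{itemize}

The boundary layer, which contains the neighborly spheres and the spheres with few edges, is not resolved here. In the last bullet point, the algorithmic statements treat $d$ as part of the input.

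The asymptotic results use the Lefschetz property in the manner of \cite{MN,MNZ,Na}, a simple case of Shemer's sewing \cite{Sh}, repeated edge subdivisions (used by Gal \cite{Gal} to construct flag spheres), and Razborov's theorem on triangles \cite{Ra}. The use of connected sums to turn face numbers into a semigroup appears in \cite{Zi20}. The closest precedent of Theorem \ref{thm:rigid} is the study of polytopes determined by their full table of graded Betti numbers. That work concerns particular families, such as $3$-polytopes and polytopes with few vertices \cite{Bo,CK,CPS}.

Section 2 collects the background. In Section 3 we define $\Omega_d$ and state the asymptotic theorem, whose two halves are proved in Sections 4 and 5. Section 6 derives explicit bounds. Section 7, which depends only on Section 2, constructs spheres determined by their $f$- and $m$-vectors.

\section{Background on simplicial polytopes and spheres}
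We refer to \cite{St96,Zi} for undefined terms. We write $V(\Delta)$ for the vertex set of $\Delta$, $\Delta[W]$ for the subcomplex induced on $W$, $\lk(F,\Delta)$ for the link of $F$, and $\overline F$ for the simplex on $F$. We abbreviate $F\cup\{v\}$ and $F\setminus\{v\}$ to $F+v$ and $F-v$. A \emph{facet} is a maximal face.

A $(d-1)$-dimensional complex is a \emph{homology sphere} if the link of every face $F$, including $\emptyset$, has the $\Z/2\Z$-homology of a $(d-|F|-1)$-sphere. We have the inclusions
\begin{equation}\label{eq:classes}
\{\text{polytopal}\}\subseteq\{\text{PL}\}\subseteq\{\text{simplicial}\}\subseteq\{\text{homology spheres}\},
\end{equation}
where a polytopal sphere is the boundary complex of a simplicial polytope and a simplicial sphere is any triangulation of a sphere. All of these classes except the third are closed under taking links. The $h$-vector of a homology sphere is symmetric, so $f_0,\dots,f_{\lfloor d/2\rfloor-1}$ determine its $f$-vector.

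We need three operations. The \emph{stellar subdivision} of $\Delta$ at a face $F$ with $|F|\geq2$ replaces $\overline F*\lk(F,\Delta)$ by $v*\partial\overline F*\lk(F,\Delta)$, where $v$ is a new vertex. The missing faces of the result are
\begin{equation}\label{eq:stellar}
\begin{gathered}
F,\qquad\text{the missing faces of $\Delta$ that do not contain $F$,}\\
\text{and the sets $G+v$, where $G$ is a minimal face of $\Delta$ with $F\cup G\notin\Delta$.}
\end{gathered}
\end{equation}
The \emph{wedge} of $\Delta$ at a vertex $v$ is obtained by replacing $v$ with two new vertices, both in the vertex set and in every missing face that contains $v$. The link of either new vertex is a copy of $\Delta$, and subdividing the edge between them gives the suspension of $\Delta$. Suspensions, stellar subdivisions, and wedges preserve each class in \eqref{eq:classes}; for wedges, see \cite[Section 2]{CP}. Finally, the \emph{connected sum} $P\#P'$ of two simplicial $d$-polytopes is a simplicial $d$-polytope obtained by gluing $P$ to a projective image of $P'$ along a facet.

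Let $\R[\Delta]=\R[x_v:v\in V(\Delta)]/I_\Delta$ be the Stanley--Reisner ring, and write $x^F=\prod_{v\in F}x_v$. If $\Delta$ is a homology sphere, this ring is Gorenstein. We use the algebraic $g$-theorem \cite{Ad,KX,PP} in the following form; see \cite[Theorem 1.3]{KX}.

\begin{theorem}\label{thm:Lefschetz}
Let $\Delta$ be a homology $(d-1)$-sphere. There are a linear system of parameters $\theta_1,\dots,\theta_d$ and a linear form $\theta_0$ such that, for $A=\R[\Delta]/(\theta_1,\dots,\theta_d)$, the map $\cdot\theta_0:A_i\to A_{i+1}$ is injective for $i\leq\lceil d/2\rceil-1$ and surjective for $i\geq\lfloor d/2\rfloor$.
\end{theorem}

\section{The limit set of the $f$- and $m$-vectors}
In Sections 3--6 we fix $d\geq4$ and put
$$k=\lfloor d/2\rfloor,\qquad \ell=d-k-1=\lceil d/2\rceil-1,\qquad N=d+k-2.$$
All implied constants depend only on $d$. For a homology $(d-1)$-sphere or a simplicial $d$-polytope $\Delta$, let
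$$w(\Delta)=(f_0,\dots,f_{k-1};\ m_2,\dots,m_k;\ m_{d-1},m_{d-2},\dots,m_{d-\ell})\in\Z^N.$$
This vector is equivalent to the pair $(f,m)$, because $m_1=\binom{f_0}2-f_1$ and $m_d=0$ unless $f_0=d+1$.

We give the three groups of coordinates of $\R^N$ the \emph{weights}
$$(1,\dots,k;\ 3,\dots,k+1;\ 1,\dots,\ell).$$
For $t>0$, let $t\circ w$ be obtained from $w$ by multiplying each coordinate of weight $i$ by $t^i$. If the first coordinate $w_1$ of $w$ is positive, the \emph{profile} of $w$ is obtained by multiplying each coordinate of weight $i$ by $i!/w_1^i$ and dropping the first coordinate. We denote it by
$$\bar w=(\xi_2,\dots,\xi_k;\ \eta_3,\dots,\eta_{k+1};\ \zeta_1,\dots,\zeta_\ell)\in\R^{N-1}.$$

\begin{definition}
A \emph{marked complex} is a pair $(K,M)$, where $K$ is any simplicial complex with $0\leq\dim K\leq k-1$ and $M$ is any set of facets of $K$ with at most $\ell$ elements each. If $M_i$ denotes the set of $i$-element members of $M$, we put
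$$w(K,M)=\big(f_0(K),\dots,f_{k-1}(K);\ m_2(K),\dots,m_k(K);\ |M_1|,\dots,|M_\ell|\big).$$
Let $\Omega_d\subseteq[0,1]^{N-1}$ be the closure of the set of all profiles $\bar w(K,M)$.
\end{definition}

Thus marked facets with $i$ elements stand for missing $(d-i)$-faces. Here is our first main result. Its two parts are proved in Sections 4 and 5.

\begin{theorem}\label{thm:limit}
Let $d\geq4$.
\begin{enumerate}
\item If $\Delta$ is a homology $(d-1)$-sphere with $n$ vertices, then $\bar w(\Delta)$ is at distance $O(1/n)$ from $\Omega_d$.
\item Let $n$ be sufficiently large and let $w\in\Z^N$ have $w_1=n$. If the ball of radius $n^{-1/d^3}$ about $\bar w$ is contained in $\Omega_d$, then $w=w(P)$ for a simplicial $d$-polytope $P$.
\end{enumerate}
\end{theorem}

We first record two properties of $\Omega_d$. Let
$$\cC=\{0\}\cup\{w\in\R^N: w_1>0,\ \bar w\in\Omega_d\}.$$
Equivalently, $\cC$ is the closure of the set of all vectors $t\circ w(K,M)$.

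\begin{lemma}\label{lm:cone}
The set $\cC$ is closed under addition and has nonempty interior. The set $\Omega_d$ is the closure of its interior, and its boundary has measure zero.
\end{lemma}
\begin{proof}
For a positive integer $s$, the $s$-fold \emph{blow-up} of $(K,M)$ has vertex set $V(K)\times[s]$. Its faces and marked facets are the sets that project bijectively onto faces and marked facets of $K$. The same description then holds for missing faces with at least three elements, so the vector of the blow-up is $s\circ w(K,M)$. Vectors of marked complexes add under disjoint union. Hence $t\circ w(K,M)+t'\circ w(K',M')\in\cC$ for all rational $t,t'>0$, and so $\cC+\cC\subseteq\cC$.

Consider the simplices $\overline{[i]}$ for $1\leq i\leq k$, the same simplices with the facet marked for $1\leq i\leq\ell$, and the complexes $\partial\overline{[i]}$ for $3\leq i\leq k+1$. Their vectors $p_1,\dots,p_N$ form a basis of $\R^N$. The map $(t_1,\dots,t_N)\mapsto\sum_jt_j\circ p_j$ takes values in $\cC$. Its Jacobian matrix at $(1,\dots,1)$ is the diagonal matrix of weights times the matrix $(p_1,\dots,p_N)$, so it is invertible. Thus $\cC$ has an interior point $q$.

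For every $t>0$, the set $\cC+t\circ q$ lies in the interior of $\cC$, and $t\circ q\to0$ as $t\to0$. So $\cC$ is the closure of its interior, and no $t\circ q$ is a difference of two boundary points. By Steinhaus' theorem, the difference set of a set of positive measure contains a neighborhood of $0$. Hence $\partial\cC$ has measure zero. Both properties pass to $\Omega_d$, because the diffeomorphism $w\mapsto(w_1,\bar w)$ carries $\cC\setminus\{0\}$ onto $\R_{>0}\times\Omega_d$.
\end{proof}

\begin{lemma}\label{lm:sample}
For every $r\geq1$, each point of $\Omega_d$ is at distance $O(r^{-1/2})$ from the profile of a marked complex with $r$ vertices.
\end{lemma}
\begin{proof}
It suffices to treat a point $\bar w(K,M)$. Choose vertices $v_1,\dots,v_r$ of $K$ independently and uniformly. Declare $S\subseteq[r]$ to be a face (a marked facet, resp.) if the $v_j$ with $j\in S$ are distinct and form a face (a marked facet, resp.) of $K$. This gives a marked complex, and its missing faces with at least three elements obey the same rule. Each coordinate of its profile has expectation within $O(1/r)$ of the corresponding coordinate of $\bar w(K,M)$. It has variance $O(1/r)$, since disjoint sets $S$ behave independently. Now apply Chebyshev's inequality.
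\end{proof}

By Lemma \ref{lm:cone}, $\Omega_d$ is Jordan measurable and has positive volume. Counting lattice points in Theorem \ref{thm:limit} therefore gives the following.

\begin{corollary}\label{cor:count}
Let $s_d+1$ be the sum of all the weights. There is a constant $c_d>0$ such that simplicial $d$-polytopes with $n$ vertices attain $(c_d+o(1))n^{s_d}$ pairs $(f,m)$, and so do simplicial $(d-1)$-spheres with $n$ vertices.
\end{corollary}

For example, $s_4=6$ and $s_5=8$.

\section{From spheres to marked complexes}
In this section we prove part 1 of Theorem \ref{thm:limit}. Let $\Delta$ be a homology $(d-1)$-sphere with $n$ vertices, let $A$ and $\theta_0$ be as in Theorem \ref{thm:Lefschetz}, and put $\bar A=A/\theta_0A$. The next lemma is known (see \cite{MN,MNZ,Na}); we include its short proof.

\begin{lemma}\label{lm:socle}
For $1\leq i\leq\ell$, we have $m_{d-i}(\Delta)\leq\dim\soc(\bar A)_i$.
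\end{lemma}
\begin{proof}
Let $c=n-d$, and let $y_1,\dots,y_c=\theta_0$ be a basis of $A_1$. By Gorenstein duality, the graded Betti numbers of $\R[\Delta]$ satisfy $m_{d-i}=\beta_{1,d-i+1}=\beta_{c-1,c-1+i}$. We compute the last number from the Koszul complex of $A$. It is the dimension of the space of tuples $(a_1,\dots,a_c)\in A_i^c$ with $y_ja_l=y_la_j$ for all $j,l$, modulo the tuples $(y_1b,\dots,y_cb)$ with $b\in A_{i-1}$.

Send such a tuple to the class of $a_c$ in $\bar A$. This class is in the socle, since $y_ja_c=\theta_0a_j$. If $a_c=\theta_0b$, then $\theta_0(a_j-y_jb)=0$, so $a_j=y_jb$ for all $j$ by Theorem \ref{thm:Lefschetz}. Hence the induced map is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}, part 1]
Write $\bar A=\R[x_v:v\in V(\Delta)]/J$ and fix a monomial order. Call a monomial \emph{standard} if it is not in the initial ideal of $J$. The standard monomials form a basis of $\bar A$, they are supported on faces of $\Delta$, and their divisors are standard. Let $K$ consist of all vertices of $\Delta$ and all sets $F$ with $x^F$ standard. Then $K$ is a subcomplex of $\Delta$, and $\dim K\leq k-1$ because $\bar A_{k+1}=0$.

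The number of $j$-element faces in $\Delta\setminus K$ is at most
$$\dim\R[\Delta]_j-\dim\bar A_j\leq(d+1)\dim\R[\Delta]_{j-1}=O(n^{j-1}).$$
Hence for $i\leq k+1$, only $O(n^{i-1})$ sets of size $i$ contain a member of $\Delta\setminus K$. On every other set, $\Delta$ and $K$ induce the same complex. So $f_{i-1}$ and $m_{i-1}$ change by $O(n^{i-1})$ when we pass from $\Delta$ to $K$.

Now let $1\leq i\leq\ell$. Expand the elements of $\soc(\bar A)_i$ in standard monomials. Exactly $\dim\soc(\bar A)_i$ monomials occur as leading monomials of these expansions. The product of any of them with any variable lies in the initial ideal of $J$. All but $O(n^{i-1})$ of them are squarefree, and these correspond to facets of $K$. By Lemma \ref{lm:socle}, we can therefore mark $m_{d-i}(\Delta)-O(n^{i-1})$ facets of size $i$. Doing so for every $i$ gives $\bar w(K,M)=\bar w(\Delta)+O(1/n)$.
\end{proof}

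\section{From marked complexes to polytopes}
We prove part 2 of Theorem \ref{thm:limit} in two stages. In Section 5.1 we approximate every marked complex by a polytope. In Section 5.2 we remove the error by taking connected sums of smaller and smaller polytopes.

\subsection{An approximate construction}
\begin{proposition}\label{prop:construct}
There is a constant $C=C(d)$ with the following property. For every marked complex $(K,M)$ with $r>k$ vertices and every $n\geq Cr^k$, there is a simplicial $d$-polytope $P$ with $n$ vertices such that
$$\bar w(P)=\bar w(K,M)+O(r^{kd}/n).$$
Moreover, if $M=\emptyset$ and $P$ has a missing face of size $s\geq3$, then so does $K$.
\end{proposition}

\begin{proof}
Let $V(K)=[r]$. Put $e_j=\{2j-1,2j\}$ for $j\in[r]$ and $e_S=\bigcup_{j\in S}e_j$ for $S\subseteq[r]$. By Gale's evenness condition, $L=\bigcup_{S\in K}\overline{e_S}$ is a subcomplex of the boundary of the cyclic polytope $C(d,2r)$. The missing faces of $L$ are obtained by taking a missing face $S$ of $K$ and choosing one vertex from each $e_j$ with $j\in S$. We construct three polytopal spheres $\Delta_1,\Delta_2,\Delta_3$.

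\smallskip\noindent\emph{Step 1: making $L$ induced.}
Stellarly subdivide all faces of $\partial C(d,2r)$ that are not in $L$, in order of decreasing dimension, and call the result $\Delta_1$. If $v_G$ is the vertex that subdivides $G$, then the faces of $\Delta_1$ are the sets
$$F\cup\{v_{G_1},\dots,v_{G_p}\},\quad\text{where } F\in L \text{ and } F\subset G_1\subset\dots\subset G_p.$$
Hence $L$ is induced in $\Delta_1$, and every missing face of $\Delta_1$ with at least three elements is a missing face of $L$. In particular, all missing faces of $\Delta_1$ have at most $k+1$ elements.

\smallskip\noindent\emph{Step 2: one new vertex for each marked facet.}
For $S\in M$, let $U_S=\{2j:j\in S\}$ and choose a facet $F_S\supseteq e_S$ of $\Delta_1$. Add a vertex $q_S$ that is beyond all facets containing $U_S$ other than $F_S$, and beneath all the remaining facets. To find such a point, take $p$ in the relative interior of $U_S$, take $p'$ beyond $F_S$ and beneath all other facets, and let $q_S=p+\epsilon(p-p')$ for a small $\epsilon>0$.

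By the beneath-beyond theorem \cite[Theorem 5.2.1]{Gr}, the new polytope is simplicial. The facets that $q_S$ is beyond are removed. The old faces that survive are those in a retained facet, and $G+q_S$ is a face exactly when $G$ lies in both a removed and a retained facet. In particular, the only faces lost are those that contain $U_S$ and are not contained in $F_S$, and none of these is in $L$.

If $S'\neq S$ is another facet of $K$, then no face of $\Delta_1$ contains both $U_S$ and $\{2j:j\in S'\}$, because $L$ is induced. So the operation does not affect the star of the latter face. We can therefore perform it for all $S\in M$ in turn. The resulting sphere $\Delta_2$ has $n_2=O(r^k)$ vertices and the following properties.
\begin{itemize}
\item[(a)] $L$ is induced in $\Delta_2$, and $\Delta_2[V(\Delta_1)]\subseteq\Delta_1$.
\item[(b)] For $S\in M$, the link of $U_S$ is the boundary of the simplex on $(F_S\setminus U_S)+q_S$.
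\item[(c)] If $S$ is an unmarked facet of $K$, then $\lk(e_S,\Delta_2)=\lk(e_S,\Delta_1)$.
\end{itemize}

\smallskip\noindent\emph{Step 3: subdividing the edges $e_j$.}
By repeated stellar subdivisions, turn each $e_j$ into a path with a nonempty set $I_j$ of interior vertices. Choose the sizes $|I_j|$ as equal as possible, with sum $n-n_2$. Call the result $\Delta_3=\partial P$.

Let $\pi(F)$ be obtained from $F\subseteq V(\Delta_3)$ by replacing each vertex of $I_j$ by both ends of $e_j$. Then $F\in\Delta_3$ if and only if $F$ meets each of the $r$ paths in a face of that path and $\pi(F)\in\Delta_2$.

Let $F$ be a missing face with $|F|\geq3$. It meets each path in a face, so $\pi(F)\notin\Delta_2$, while $\pi(F-v)\in\Delta_2$ for all $v\in F$. If $F$ contained an edge of one of the paths, then deleting a suitable end of that edge would not change $\pi(F)$. So $F$ has at most one vertex on each path. It follows that the missing faces of $\Delta_3$ with at least three elements are exactly the sets of that size of the form
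$$T\cup\{p_j:j\in S\},$$
where $S\subseteq[r]$, $p_j\in I_j$, the set $T\subseteq V(\Delta_2)\setminus e_S$ contains none of $e_1,\dots,e_r$, and
\begin{equation}\label{eq:TS}
T\cup e_S\notin\Delta_2,\qquad (T-v)\cup e_S\in\Delta_2\ \ (v\in T),\qquad T\cup e_{S-j}\in\Delta_2\ \ (j\in S).
\end{equation}
Condition \eqref{eq:TS} implies that $T\cup e_S$ contains a missing face of $\Delta_2$ that contains $T$ and meets every $e_j$ with $j\in S$. If $M=\emptyset$, then $\Delta_2=\Delta_1$, so this is a missing face of $L$, and it has exactly $|T|+|S|$ elements. This proves the last assertion of the proposition.

\smallskip\noindent\emph{Step 4: counting.}
Call $\{p_j:j\in S\}$, with $p_j\in I_j$, a \emph{transversal} of $S$. A set $S$ of size $i\leq k+1$ has $(n/r)^i(1+O(n_2/n))$ transversals.

Let $i\leq k+1$. Only $O(n_2n^{i-1})$ sets of size $i$ contain a vertex of $\Delta_2$ or an edge of one of the paths. Any other set of size $i$ is a face of $\Delta_3$ exactly when it is a transversal of a face of $K$. If $i\geq3$, it is a missing face exactly when it is a transversal of a missing face of $K$. So the $\xi$- and $\eta$-coordinates of the two profiles agree up to $O(n_2/n)$.

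Now let $1\leq i\leq\ell$ and consider the missing faces with $|T|+|S|=d-i+1$. This size is at least $k+2$, so $T\neq\emptyset$ by (a). Since faces have at most $d$ elements, \eqref{eq:TS} gives $|T|-1+2|S|\leq d$, that is, $|S|\leq i$. The missing faces with $|S|<i$ number $O(n_2^dn^{i-1})$. We claim that when $|S|=i$, there is one admissible $T$ if $S\in M$, and none otherwise.

Suppose that $|S|=i$ and $T$ is admissible. Then $|T|\geq2$ and all the sets $(T-v)\cup e_S$ are facets of $\Delta_2$. Hence $\lk(e_S,\Delta_2)=\partial\overline T$, and $T$ is unique. By (a), $S\in K$. Since $T$ contains no $e_j$, the face $S$ is a facet of $K$. If $S$ were unmarked, then by (a) and (c), condition \eqref{eq:TS} would hold in $\Delta_1$ as well. (Note that $T\cup e_S$ has $d+1$ elements.) Then $\Delta_1$ would have a missing face with at least $k+2$ elements, contrary to Step 1.

Conversely, let $S\in M_i$ and $T=(F_S\setminus e_S)+q_S$. This set contains no $e_j$, because $S$ is a facet of $K$, and it satisfies \eqref{eq:TS} by (b). This proves the claim. Hence the $\zeta$-coordinates agree up to $O(n_2^d/n)$.
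\end{proof}

Put $\varepsilon=1/(2kd+1)$. Applying Lemma \ref{lm:sample} and Proposition \ref{prop:construct} with $r=\lceil n^{2\varepsilon}\rceil$, we obtain

\begin{corollary}\label{cor:approx}
For all large $n$, every point of $\Omega_d$ is at distance $O(n^{-\varepsilon})$ from the profile of a simplicial $d$-polytope with $n$ vertices.
\end{corollary}

\subsection{Attaining every integer point}
The missing faces of $P\#P'$ of dimension between $2$ and $d-1$ are those of $P$, those of $P'$, and the facet along which we glue. Hence $w(P\#P')=w(P)+w(P')+\kappa$, where $\kappa\in\Z^N$ depends only on $d$ and $\kappa_1=-d$. It follows that
$$\cP=\{w(P)+\kappa: P\text{ is a simplicial $d$-polytope}\}$$
is closed under addition.

\begin{lemma}\label{lm:lattice}
The semigroup $\cP$ generates the group $\Z^N$. Consequently, for every finite $X\subset\Z^N$ there is $b\in\cP$ with $b+X\subseteq\cP$.
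\end{lemma}
\begin{proof}
For $0\leq a\leq k$, the join of $a$ five-cycles and $d-2a$ zero-dimensional spheres is polytopal. All of its missing faces are edges, and its $h$-polynomial is
$$(1+3t+t^2)^a(1+t)^{d-2a}=\sum_{j=0}^a\binom ajt^j(1+t)^{d-2j}.$$
The differences of these polynomials generate the same group as the polynomials $t^j(1+t)^{d-2j}$ for $1\leq j\leq k$. The vectors $(h_1,\dots,h_k)$ and $(f_0,\dots,f_{k-1})$ are related by a unitriangular affine map over $\Z$. So the group generated by $\cP$ contains the first $k$ unit vectors.

For $2\leq j\leq d-1$, subdivide a $j$-face of the boundary of the $d$-dimensional cross-polytope. By \eqref{eq:stellar}, the result has one missing $j$-face, and all its other missing faces are edges. This gives the remaining unit vectors.

For the last statement, write each $x\in X$ as $\sigma_x-\sigma'_x$ with $\sigma_x,\sigma'_x\in\cP$, and let $b=\sigma+\sum_x\sigma'_x$ for any $\sigma\in\cP$.
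\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}, part 2]
Let $Q=[-1,1]^N$. By Lemma \ref{lm:cone}, there are $q$ and $\rho>0$ such that $q+2\rho Q\subseteq\cC$ and $q_1+2\rho\leq1$. Put $U=q+\rho Q$.

There is a constant $C$ such that for every $t\geq1$, each $p\in\cC$ with $p_1\leq t$ lies in $\cP+Ct^{-\varepsilon}(t\circ Q)$. For large $p_1$ this follows from Corollary \ref{cor:approx} with $n=\lfloor p_1\rfloor$, and for bounded $p_1$ any fixed element of $\cP$ will do. All weights are at most $k+1$. Hence for such $p$ and $t$, and for $0<\gamma\leq1$,
\begin{equation}\label{eq:step}
Ct^{-\varepsilon}\leq\rho\gamma^{k+1}\quad\Longrightarrow\quad p+(\gamma t)\circ q\in\cP+(\gamma t)\circ U.
\end{equation}

First fix $0<\gamma\leq1/2$ with $\gamma\circ q\in\rho Q$. If $u\in t\circ U$, then $p=u-(\gamma t)\circ q$ lies in $t\circ(q+2\rho Q)\subseteq\cC$. By \eqref{eq:step}, there is $t_0$ such that $t\circ U\subseteq\cP+(\gamma t)\circ U$ for all $t\geq t_0$. Let $X$ be the finite set of integer points in $\bigcup_{t<t_0}t\circ U$. Iterating, we see that every integer point of every $t\circ U$ lies in $X\cup(\cP+X)$. With $b$ as in Lemma \ref{lm:lattice}, we get
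\begin{equation}\label{eq:box}
b+\big((t\circ U)\cap\Z^N\big)\subseteq\cP\quad\text{for all }t>0.
\end{equation}

Now let $w$ be as in the theorem. This time define $\gamma$ by $Cn^{-\varepsilon}=\rho\gamma^{k+1}$. Since $(k+1)(2kd+1)<d^3$, we have $\gamma=o(n^{-1/d^3})$. The vector $p=w+\kappa-b-(\gamma n)\circ q$ has $0<p_1\leq n$ and $\bar p=\bar w+O(\gamma)$, so $p\in\cC$. By \eqref{eq:step}, $w+\kappa-b=\sigma+u$ with $\sigma\in\cP$ and $u\in(\gamma n)\circ U$. The vector $u$ is integral, so \eqref{eq:box} gives $w+\kappa=\sigma+(b+u)\in\cP$.
\end{proof}

\section{Asymptotically sharp bounds on the $m$-numbers}
We now extract explicit information from Theorem \ref{thm:limit}.

\subsection{Dimensions four and five}
Put $\tau(1)=1$, and for $0\leq\xi<1$ and $s=\lfloor1/(1-\xi)\rfloor$ put
$$\tau(\xi)=\frac{(s-1)\Big(s-2\sqrt{s(s-\xi(s+1))}\Big)\Big(s+\sqrt{s(s-\xi(s+1))}\Big)^2}{s^2(s+1)^2}.$$
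This function is continuous and vanishes on $[0,1/2]$. By Razborov's theorem \cite{Ra} and the Kruskal--Katona theorem, the limits of the pairs (edge density, triangle density) of large graphs form the set
$$\mathcal R=\{(\xi,\eta): 0\leq\xi\leq1,\ \tau(\xi)\leq\eta\leq\xi^{3/2}\};$$
see \cite[Section 16.3]{Lo}.

\begin{theorem}\label{thm:45}
In the coordinates $(\xi_2,\eta_3,\zeta_1)$ and $(\xi_2,\eta_3,\zeta_1,\zeta_2)$, respectively,
\begin{align*}
\Omega_4&=\big\{\big((1-\zeta)^2\xi,\ (1-\zeta)^3\eta,\ \zeta\big):(\xi,\eta)\in\mathcal R,\ 0\leq\zeta\leq1\big\},\\
\Omega_5&=\big\{(\xi_2,\eta_3,\zeta_1,\zeta_2):(\xi_2,\eta_3,\zeta_1)\in\Omega_4,\ 0\leq\zeta_2\leq\xi_2\big\}.
\end{align*}
In particular, let $d\in\{4,5\}$, let $n\to\infty$, and let $2e/n^2\to\xi\in(0,1)$. Then the minimum of $m_2$ over simplicial $d$-polytopes with $n$ vertices and $e$ edges is $(\tau(\xi)+o(1))\binom n3$. The same holds for simplicial $(d-1)$-spheres.
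\end{theorem}
\begin{proof}
Here $K$ is a graph, and its missing $2$-faces are its triangles. We may mark any isolated vertices, and if $d=5$, also any edges. If a fraction $\zeta$ of the vertices is marked, then the other vertices carry an arbitrary graph. By blowing up, we may assume that this graph is large. This gives both formulas.

For the last statement, the lower bound follows from part 1 of Theorem \ref{thm:limit}. If $\tau(\xi)<\eta<\xi^{3/2}$ and the $\zeta_i$ are small and positive, then the corresponding point is interior to $\Omega_d$. So part 2 gives the upper bound.
\end{proof}

The bound of \cite[Corollary 5.5]{NZ} has $\xi(2\xi-1)$ in place of $\tau(\xi)$. On $[1/2,1)$ these two functions agree exactly at the points $1-1/s$, so those are the only densities in this range at which that bound is asymptotically sharp.

These points form an infinite discrete set, so $\mathcal R$ is not semialgebraic. For every $d$, the set $\mathcal R$ is the projection to the $(\xi_2,\eta_3)$-plane of the part of $\Omega_d$ where $\xi_3=0$ (no condition if $k=2$). Hence $\Omega_d$ is never semialgebraic. Thus finitely many polynomial inequalities cannot answer Problem \ref{prob:Kalai}, even asymptotically. For exact statements of this type about $f$-vectors, see \cite{SZ}.

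\subsection{Higher dimensions}
For $m_{k+1},\dots,m_{d-1}$ the answer is explicit in all dimensions. The inequalities below are the leading terms of the $g$-theorem and of Nagel's upper bounds \cite{Na}, so asymptotically there are no others.

\begin{corollary}
Put $\xi_1=1$ and $\xi_{k+1}=0$. The projection of $\Omega_d$ that forgets the $\eta$-coordinates is given by
$$0\leq\xi_{i+1}\leq\xi_i^{(i+1)/i}\ \ (1\leq i<k),\qquad 0\leq\zeta_i\leq\xi_i-\xi_{i+1}^{i/(i+1)}\ \ (1\leq i\leq\ell).$$
\end{corollary}
\begin{proof}
Apply the Kruskal--Katona theorem to large blow-ups. It shows that the $i$-element faces that are not facets have density at least $\xi_{i+1}^{i/(i+1)}$, which gives the inequalities. Conversely, let $K$ consist of all $i$-subsets of $\{1,\dots,\lfloor\xi_i^{1/i}r\rfloor\}$ for $1\leq i\leq k$, together with $\emptyset$. As $r\to\infty$, its $i$-element facets have density $\xi_i-\xi_{i+1}^{i/(i+1)}$, and for $i\leq\ell$ we may mark any number of them.
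\end{proof}

The lower bounds on $m_k$ are a different matter. Let $\pi_k$ be the Tur\'an density of the complete $k$-uniform hypergraph on $k+1$ vertices.

\begin{theorem}\label{thm:Turan}
The maximum number of facets of a simplicial $d$-polytope with $n$ vertices and $m_k=0$ is $(\pi_k+o(1))f_{d-1}(C(d,n))$. The same holds for simplicial $(d-1)$-spheres, and also if all missing faces of dimension at least $k$ are forbidden.
\end{theorem}
\begin{proof}
By the symmetry of the $h$-vector, $f_k=O(n^k)$ and $f_{d-1}=(d-2k+1)f_{k-1}+O(n^{k-1})$. So we must show that the maximum of $f_{k-1}$ is $(\pi_k+o(1))\binom nk$.

If $m_k=0$, then the hypergraph of $(k-1)$-faces has only $f_k=o(n^{k+1})$ cliques of size $k+1$. By supersaturation \cite{ES}, its density is at most $\pi_k+o(1)$.

Conversely, take a $k$-uniform hypergraph on $[r]$ with at least $\pi_k\binom rk$ edges and no such clique. Let $K$ consist of its edges and all smaller sets. Then $K$ has no missing faces of dimension at least $k$. Apply Proposition \ref{prop:construct} to $(K,\emptyset)$, and let $n\to\infty$ and then $r\to\infty$.
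\end{proof}

For instance, Tur\'an's conjecture of 1941 that $\pi_3=5/9$ (see \cite{JPILY} for recent bounds) is equivalent to the following statement: a simplicial $6$-polytope without missing tetrahedra has at most $5/9+o(1)$ times as many facets as the cyclic polytope with the same number of vertices.

For $1/2<\xi<2/3$, the complete tripartite graphs that attain $\tau(\xi)$ have no $4$-cliques, so they are not themselves graphs of $3$-spheres. This suggests that the topology may reappear in the next term.

\begin{question}
What is the minimum of $m_2$ over simplicial $3$-spheres with $n$ vertices and $e$ edges, up to an error of $o(n^2)$?
\end{question}

\section{Spheres determined by their $f$- and $m$-vectors}
We now let the dimension vary. The aim of this section is our second main result.

\begin{theorem}\label{thm:rigid}
From any homology sphere $\Delta$ one can compute a homology sphere $\widehat\Delta$ with the following properties.
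\begin{enumerate}
\item $\widehat\Delta$ is obtained from $\Delta$ by suspensions, stellar subdivisions, and wedges, and $\Delta$ is isomorphic to a link in $\widehat\Delta$.
\item Every homology sphere with the same $f$-vector and $m$-vector as $\widehat\Delta$ is isomorphic to $\widehat\Delta$.
\end{enumerate}
The dimension of $\widehat\Delta$ can be taken to be any sufficiently large integer.
\end{theorem}

\begin{corollary}\label{cor:undecidable}
\begin{enumerate}
\item For every sufficiently large $d$, some pair $(f,m)$ is attained by a PL $(d-1)$-sphere but by no polytope, and some pair is attained by a simplicial $(d-1)$-sphere but by no PL sphere.
\item A homology sphere $\Delta$ is polytopal if and only if $(f(\widehat\Delta),m(\widehat\Delta))$ is attained by a simplicial polytope.
\item No algorithm decides whether a given pair $(f,m)$ is attained by a PL sphere.
\end{enumerate}
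\end{corollary}
\begin{proof}
By part 1 of Theorem \ref{thm:rigid}, $\widehat\Delta$ is polytopal (PL, resp.) if and only if $\Delta$ is, and it is a simplicial sphere if $\Delta$ is. By part 2, no other sphere has its pair $(f,m)$. This proves the second statement. For the first, let $\Delta$ be a non-polytopal $3$-sphere \cite{GS}, and then a non-PL simplicial sphere, such as the double suspension of a triangulated Poincar\'e sphere \cite{Ca}.

By a theorem of S.~P.~Novikov \cite[Section 10]{VKF}, no algorithm decides whether a finite complex $\Delta$ is a PL $5$-sphere. One can decide whether $\Delta$ is a homology $5$-sphere. If it is, then it is a PL sphere exactly when the pair of $\widehat\Delta$ is attained by a PL sphere. This proves the third statement.
\end{proof}

To prove the theorem, we attach three very large missing faces to each vertex of $\Delta$. Their sizes are so far apart that the $f$-vector splits into separate pieces. These pieces allow us to locate the vertices of $\Delta$, one at a time, in any sphere with the same numbers.

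\subsection{Hilbert series}
It is convenient to let a complex $\Gamma$ have a \emph{ground set} $V$ that may be larger than its vertex set. The extra elements are missing faces of size one, called \emph{ghosts}. The link of $F$ has ground set $V\setminus F$, and it is void if $F\notin\Gamma$. Its missing faces are the minimal sets of the form $H\setminus F$, where $H$ is a missing face of $\Gamma$.

The numerator of the finely graded Hilbert series of $\R[\Gamma]$ is
\begin{equation}\label{eq:Phi}
\Phi(\Gamma)=\sum_{F\in\Gamma}x^F\prod_{v\in V\setminus F}(1-x_v)=\sum_{\mathcal H}(-1)^{|\mathcal H|}x^{\bigcup\mathcal H},
\end{equation}
where $\mathcal H$ runs over all sets of missing faces. If a random set contains each $v$ independently with probability $x_v$, then $\Phi(\Gamma)$ is the probability that it is a face. Setting $x_v=1$ gives the polynomial of the link of $v$, and setting $x_v=0$ gives that of $\Gamma[V-v]$. The polynomial $\Phi(\Gamma)$ determines $\Gamma$. Its value when all $x_v=t$ depends only on $|V|$ and the $f$-vector. Its constant term is $1$ unless $\Gamma$ is void.

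The \emph{codimension} of a homology sphere $\Gamma$ is $c=|V|-\dim\Gamma-1$. Passing to the link of a face preserves $c$, and discarding a ghost lowers it by one. By \cite[Section II.7]{St96},
\begin{equation}\label{eq:DS}
x^V\,\Phi(\Gamma)(1/x)=(-1)^c\,\Phi(\Gamma).
\end{equation}
In particular, the unique term of top degree in $\Phi(\Gamma)$ is $(-1)^cx^V$.

\begin{lemma}\label{lm:twins}
In a homology sphere, every element $v$ of the ground set lies in a missing face. If every missing face that contains $v$ also contains $v'$, then $v$ and $v'$ lie in exactly the same missing faces.
\end{lemma}
\begin{proof}
The first statement holds because a homology sphere is not a cone. If a missing face $H$ contained $v'$ but not $v$, then the link of $H-v'$ would be a cone with apex $v$.
\end{proof}

\subsection{The construction}
Let $u$ be a vertex of a complex $\Sigma$. The complex obtained by \emph{duplicating} $u$ has one new vertex $u'$, and its faces are the sets that become faces of $\Sigma$ when $u'$ is replaced by $u$. Its missing faces are those of $\Sigma$, together with the sets $H-u+u'$ for the missing faces $H\ni u$ of $\Sigma$.

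\begin{definition}
Let $A$ and $B$ be disjoint sets of $a\geq1$ and $b\geq1$ new vertices. Define $\Sigma[u;a,b]$ to be the complex on $V(\Sigma)\cup\{u'\}\cup A\cup B$ whose missing faces are those of the complex obtained by duplicating $u$, together with
$$A+u',\qquad B+u,\qquad A\cup B.$$
\end{definition}

By \eqref{eq:stellar}, $\Sigma[u;1,1]$ is the suspension $\Sigma*\partial\overline{\{\alpha,\beta\}}$ subdivided at the edge $\{\beta,u\}$. Repeated wedges at $\alpha$ and $\beta$ then give $\Sigma[u;a,b]$. For $\beta\in B$, the link of $(A\cup B)-\beta$ is $\Sigma$, apart from ghosts.

Let $\Delta$ be a homology sphere. After taking a wedge at each vertex, we may assume that every two vertices of $\Delta$ form an edge. Let $u_1,\dots,u_n$ be the vertices. With $H$ running over the missing faces of $\Delta$, put
$$\mu=3n+\sum_H2^{|H|},\qquad\omega=2^{\mu+4}n,\qquad a_i=\omega^{2i-1},\qquad b_i=\omega^{2i}.$$
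Define
$$\Sigma_0=\Delta,\qquad\Sigma_i=\Sigma_{i-1}[u_i;a_i,b_i],\qquad\widehat\Delta=\Sigma_n.$$
Part 1 of Theorem \ref{thm:rigid} is clear. The missing faces of $\Sigma_i$ are those of $\Delta$ with $u_1,\dots,u_i$ duplicated, which have at most $n$ elements, and the sets $A_j+u_j'$, $B_j+u_j$, $A_j\cup B_j$ for $j\leq i$. There are at most $\mu$ of them.

Let $\Phi_i$ denote the specialization of $\Phi$ in which $x_v=t$ for every $v$ other than $u_{i+1},\dots,u_n$.

\subsection{A lemma on sparse polynomials}
The reconstruction in Section 7.4 leaves one ambiguity, which the next lemma removes. We regard all polynomials in it as polynomials in $t$ over the ring $\Z[x_{u_{i+1}},\dots,x_{u_n}]$.

\begin{lemma}\label{lm:sparse}
Let $1\leq i\leq n$ and $P=(1-t)^2\Phi_i(\lk(u_i,\Sigma_{i-1}))$. Suppose that $P=(1-t^\delta)Q$, where $\delta\geq1$ and at most $T=2^{\mu+1}$ powers of $t$ occur in $Q$. Then $\delta=1$.
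\end{lemma}
\begin{proof}
For $I\subseteq[2i-2]$, put $\omega(I)=\sum_{j\in I}\omega^j$. Group the terms of the second sum in \eqref{eq:Phi} according to which of the sets $A_1,B_1,\dots,A_{i-1},B_{i-1}$ they contain. This gives
$$P=\sum_{I\subseteq[2i-2]}t^{\omega(I)}P_I,\qquad\deg_tP_I\leq2n.$$
We call the exponents of $t^{\omega(I)}P_I$ the \emph{block} $I$. Let $\Delta'$ be $\Delta$ with $u_1,\dots,u_{i-1}$ duplicated, and let $U_I=\{u_l':2l-1\in I\}\cup\{u_l:2l\in I\}$. If $I$ contains no pair $\{2l-1,2l\}$, then
$$P_I=(1-t)^2(-t)^{|I|}\,\Phi_i(\lk(U_I+u_i,\Delta')).$$
We need two consequences of this formula.

(a) \emph{If $1-t^\delta$ divides every $P_I$, then $\delta=1$.} Take a facet $F\ni u_i$ of $\Delta$ and let $I=\{2l:l<i,\ u_l\in F\}$. For $l>i$, set $x_{u_l}=1$ if $u_l\in F$ and $x_{u_l}=0$ otherwise. The link of $F$ in $\Delta'$ is a simplex with ghosts, so $P_I$ becomes $(-t)^{|I|}$ times a power of $1-t$.

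(b) \emph{The polynomials $P_\emptyset$ and $P_{\{j\}}$ are nonzero, and $P_{\{j\}}\neq-t^eP_\emptyset$ for all $e\in\Z$.} Here $U_{\{j\}}=\{v\}$, where $v$ is some $u_l$ or $u_l'$. The polynomials are nonzero because $\{u_i,v\}$ is an edge. Equality would force $e=1$ and $\Phi_i(\lk(u_i,\Delta'))=\Phi_i(\lk(\{u_i,v\},\Delta'))$. With all variables equal to $1/2$, the difference of the two sides is the probability that a random set $X$ has $X+u_i\in\Delta'$ and $X+u_i+v\notin\Delta'$. This is positive, since some facet of $\Delta$ contains $u_i$ but not $u_l$.

Form a graph on $\Z$ by joining $e$ to $e+\delta$ whenever $t^e$ occurs in $Q$. Each component is an arithmetic progression with at most $T+1$ terms, and the part of $P$ supported on it is divisible by $1-t^\delta$. Call two distinct exponents of $P$ \emph{linked} if they lie in one component. The coefficients of $P$ on each component sum to zero, so every exponent of $P$ is linked to another one.

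If linked exponents always lie in the same block, then $1-t^\delta$ divides every $P_I$, and we are done by (a). Otherwise $T\delta\geq\omega-2n$. As $\omega=8nT$, this gives $\delta>2n$, so linked exponents never lie in the same block. We derive a contradiction.

Take two linked pairs, one from block $I$ to block $J$ with difference $p\delta$, and one from $I'$ to $J'$ with difference $p'\delta$. Here $0<|p|,|p'|\leq T$, and
$$\big|p'(\omega(J)-\omega(I))-p(\omega(J')-\omega(I'))\big|\leq4nT<\omega.$$
The expression inside the absolute value has the form $\sum_{j\geq1}c_j\omega^j$ with integers $|c_j|\leq2T<\omega$, so every $c_j$ is zero. In terms of indicator vectors, $p'(\mathbf 1_J-\mathbf 1_I)=p(\mathbf 1_{J'}-\mathbf 1_{I'})$. Both differences are nonzero vectors with entries in $\{0,\pm1\}$. Hence all linked pairs have the same $|p|$ and, up to sign, the same vector $\mathbf 1_J-\mathbf 1_I$.

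Considering an exponent in block $\emptyset$, we see that this vector is $\pm\mathbf 1_J$ for some $J\neq\emptyset$. Considering an exponent in block $\{j\}$ with $j\in J$, we see that $J=\{j\}$. So the components that meet the blocks $\emptyset$ and $\{j\}$ match these two blocks bijectively, at the constant distance $|p|\delta$ and with opposite coefficients. This contradicts (b).
\end{proof}

\subsection{Reconstructing the sphere}
We say that a homology sphere $\Gamma$ without ghosts \emph{imitates} $\Sigma_i$ if
\begin{itemize}
\item[$(*)$] $\Gamma$ has as many vertices as $\Sigma_i$, these include $u_{i+1},\dots,u_n$, and $\Phi_i(\Gamma)=\Phi_i(\Sigma_i)$;
\item[$(**)$] $\Gamma$ has at most $\mu$ missing faces, and those with more than $n$ elements have sizes $a_j+1$, $b_j+1$, $a_j+b_j$ for $1\leq j\leq i$, each size occurring exactly once.
\end{itemize}

\begin{proposition}\label{prop:peel}
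Let $i\geq1$ and let $\Gamma$ imitate $\Sigma_i$. Then, after renaming the vertices other than $u_{i+1},\dots,u_n$, we have $\Gamma=\Gamma'[u_i;a_i,b_i]$, where $\Gamma'$ imitates $\Sigma_{i-1}$.
\end{proposition}

\begin{proof}
Write $a=a_i$, $b=b_i$, and $y=f_0(\Sigma_{i-1})+1$. Since $y\leq4n\omega^{2i-2}$, we have
\begin{equation}\label{eq:sizes}
a\geq(\mu+5)y\quad\text{and}\quad b\geq2a.
\end{equation}
Let $V=V(\Gamma)$, so $|V|=a+b+y$, and let $c$ be the codimension of $\Gamma$. Let $F_1,F_2,F_3$ be the missing faces of sizes $a+1$, $b+1$, $a+b$. Every other missing face has at most $y$ elements, so the union $Y$ of the other missing faces has at most $\mu y$ elements. We call $u_{i+1},\dots,u_n$ the \emph{named} vertices. Degrees are total degrees.

\smallskip\noindent\emph{Step 1: the three large missing faces.}
Put $A=F_1\cap F_3$ and $B=F_2\cap F_3$. Only $y$ vertices lie outside $F_3$. By \eqref{eq:sizes}, some element of $B$ is therefore outside $F_1\cup Y$. Lemma \ref{lm:twins} shows that every element of $B$ lies in $F_2$, $F_3$, and no other missing face. In particular, $A\cap F_2=\emptyset$. Similarly, some element of $A$ is outside $Y$, and so every element of $A$ lies only in $F_1$ and $F_3$. Write
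$$F_1=A\sqcup D_1,\qquad F_2=B\sqcup D_2,\qquad F_3=A\sqcup B\sqcup E,$$
and let $\delta_j=|D_j|$. The sets $D_j$ are nonempty subsets of $V\setminus F_3$, and comparing sizes gives
\begin{equation}\label{eq:E}
|E|=\delta_1+\delta_2-2.
\end{equation}
Let $L=\Gamma[V\setminus(A\cup B)]$. It has $y+|E|\leq3y$ vertices, and its missing faces are those of $\Gamma$ other than $F_1,F_2,F_3$.

Fix $\alpha\in A$ and $\beta\in B$. In the link of $F_1-\alpha$, the element $\alpha$ is a ghost, so the only missing face that can meet $B$ is $B\cup(D_2\setminus D_1)$. By Lemma \ref{lm:twins}, this set is a missing face of the link and is disjoint from all the others. Restricting to $V(L)$, and arguing symmetrically with $F_2-\beta$, we obtain
\begin{equation}\label{eq:links}
\lk(D_1,L)=\overline{D_2\setminus D_1}*\Lambda,\qquad\lk(D_2,L)=\overline{D_1\setminus D_2}*\Lambda,
\end{equation}
where $\Lambda=\lk(D_1\cup D_2,L)$. The complex $\Lambda$ is the link of $(F_1\cup F_2)-\alpha-\beta$ in $\Gamma$ with the ghosts $\alpha,\beta$ discarded. So it is a homology sphere of codimension $c-2$.

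\smallskip\noindent\emph{Step 2: splitting the Hilbert series.}
Let $\Pi$ be the complex of faces of $\lk(E,L)$ that contain neither $D_1$ nor $D_2$. Its ground set is $V\setminus F_3$. Inclusion-exclusion and \eqref{eq:links} give
\begin{equation}\label{eq:split}
\Phi(\Gamma)=\Phi(L)-x^{F_1}\Phi(\Lambda)-x^{F_2}\Phi(\Lambda)+\big(x^{F_1\cup F_2}\Phi(\Lambda)-x^{F_3}\Phi(\Pi)\big).
\end{equation}
The terms of the four summands have degrees in
$$[0,3y],\quad[a+1,a+1+3y],\quad[b+1,b+1+3y],\quad[a+b-y,\infty).$$
These intervals are disjoint by \eqref{eq:sizes}.

Everything so far applies also to $\Sigma_i$, whose objects we mark with a tilde. There $\tilde D_1=\{u_i'\}$, $\tilde D_2=\{u_i\}$, $\tilde E=\emptyset$, and $\tilde\Lambda=\lk(u_i,\Sigma_{i-1})$. By $(*)$, the four specialized summands of \eqref{eq:split} for $\Gamma$ equal those for $\Sigma_i$.

The lowest terms of the second and third summands show that $F_1$ and $F_2$ contain no named vertex. Hence $\Phi_i(\Lambda)=\Phi_i(\tilde\Lambda)$. By \eqref{eq:DS}, the degrees of these two polynomials are the sizes of the ground sets, so $y+|E|-|D_1\cup D_2|=y-2$. Together with \eqref{eq:E}, this shows that $D_1\cap D_2=\emptyset$. Thus $x^{F_1\cup F_2}$ specializes to $t^{a+b+2}$, as it does for $\Sigma_i$. The fourth summand now shows that $F_3$ contains no named vertex either. In summary,
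\begin{equation}\label{eq:match}
\Phi_i(\Lambda)=\Phi_i(\tilde\Lambda)\quad\text{and}\quad\Phi_i(\Pi)=\Phi_i(\tilde\Pi).
\end{equation}

\smallskip\noindent\emph{Step 3: $D_1$ and $D_2$ are single vertices.}
Let $\lambda=\Phi_i(\lk(E,\Lambda))$. Let $\Pi'$ be the complex of faces of $\lk(E,L)$ that do not contain $D_1$. It is the link of $F_3-\beta$ in $\Gamma$ with the ghost $\beta$ discarded. So it is a homology sphere of codimension $c-1$ on $V\setminus F_3$. By \eqref{eq:links},
$$\Phi_i(\Pi)=\Phi_i(\Pi')-t^{\delta_2}(1-t^{\delta_1})\lambda.$$
For a polynomial $R$ in the specialized variables, put $R^*=(-1)^{c-1}x^{V\setminus F_3}R(1/x)$. Applying \eqref{eq:DS} to $\Pi'$, and to $\lk(E,\Lambda)$ if $\lambda\neq0$, we find
$$\Phi_i(\Pi')^*=\Phi_i(\Pi')\quad\text{and}\quad\big(t^{\delta_2}(1-t^{\delta_1})\lambda\big)^*=(1-t^{\delta_1})\lambda.$$
Therefore
$$\Phi_i(\Pi)-\Phi_i(\Pi)^*=(1-t^{\delta_1})(1-t^{\delta_2})\lambda.$$
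The operation $*$ is the same for $\Gamma$ and $\Sigma_i$. Indeed, in both cases $V\setminus F_3$ has $y$ elements and contains all named vertices, and $(-1)^c$ is the top coefficient of $\Phi_i(\Gamma)=\Phi_i(\Sigma_i)$. So \eqref{eq:match} yields
$$(1-t^{\delta_1})(1-t^{\delta_2})\lambda=(1-t)^2\Phi_i(\lk(u_i,\Sigma_{i-1})).$$
By $(**)$ and \eqref{eq:Phi}, $\lambda$ has at most $2^\mu$ terms. Lemma \ref{lm:sparse} now gives $\delta_1=\delta_2=1$, and then $E=\emptyset$ by \eqref{eq:E}.

\smallskip\noindent\emph{Step 4: the smaller sphere.}
Rename the vertices so that $D_1=\{u_i'\}$ and $D_2=\{u_i\}$. Let $\Gamma'=L[V(L)-u_i']$. This is $\Pi'$ with the ghost $u_i'$ discarded, so it is a homology sphere, and it has $y-1=f_0(\Sigma_{i-1})$ vertices. By \eqref{eq:links}, $L$ is obtained from $\Gamma'$ by duplicating $u_i$. Hence $\Gamma=\Gamma'[u_i;a,b]$.

Splitting the faces of $\Gamma'$ according to whether they contain $u_i$, we get
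$$\Phi_{i-1}(\Gamma')=(1-x_{u_i})\frac{\Phi_i(\Pi)}{(1-t)^2}+x_{u_i}\Phi_i(\Lambda).$$
The same formula with tildes holds for $\Sigma_{i-1}$, so $(*)$ for $\Gamma'$ follows from \eqref{eq:match}.

Finally, each missing face of $L$ that contains $u_i'$ has a partner of the same size that contains $u_i$. By $(**)$ for $\Gamma$, such faces have at most $n$ elements. So all larger missing faces of $L$ are missing faces of $\Gamma'$, and $(**)$ holds for $\Gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
A homology sphere with the $f$- and $m$-vectors of $\widehat\Delta$ imitates $\Sigma_n$. Apply Proposition \ref{prop:peel} for $i=n,n-1,\dots,1$. It shows that this sphere is obtained by the operations $[u_1;a_1,b_1],\dots,[u_n;a_n,b_n]$ from a sphere $\Gamma_0$ that imitates $\Sigma_0=\Delta$. The vertices of $\Gamma_0$ are $u_1,\dots,u_n$, and $\Phi_0$ specializes none of them. So $\Gamma_0=\Delta$, which proves part 2.

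Lemma \ref{lm:sparse} does not involve $b_n$, and Proposition \ref{prop:peel} uses only that $b_n\geq2a_n$. We may therefore increase $b_n$ by any amount, which increases the dimension of $\widehat\Delta$ by the same amount.
\end{proof}

Our construction needs very large dimensions. Also, $\widehat\Delta$ is homeomorphic to an iterated suspension of $\Delta$, so its homeomorphism type does not detect the fundamental group of $\Delta$. The following two questions thus remain open.

\begin{question}
Is every pair $(f,m)$ that is attained by a simplicial $3$-sphere also attained by a simplicial $4$-polytope?
\end{question}

\begin{question}
Is there an algorithm that decides whether a pair $(f,m)$ is attained by a simplicial sphere, not necessarily PL?
\end{question}

\end{document}
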